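# A short proof of the Grudsky–Rybkin theorem on KdV with step-like data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grudsky and Rybkin solved the KdV equation by a Hankel determinant for data that decay at $+\infty$ and are otherwise only required to have spectrum bounded below. We give an elementary proof under the same hypotheses. It rests on Weyl's disc estimate, one Gaussian integral, and a translation argument showing that the determinant never vanishes. Read literally, the original statement is false in several respects. We prove it with those points corrected and give a counterexample for each.

## 1. Results

### Setting

We consider $u_t-6uu_x+u_{xxx}=0$ with initial data $q$. Fix $\gamma,\delta>0$ and put $w(s)=\exp(\gamma s^{1/\delta})$. For $h,M>0$, let $\mathcal Q(h,M)$ be the set of real $q\in L^1_{\rm loc}(\mathbb R)$ with
$$L_q=-\partial_x^2+q\ge -h^2,\qquad \int_0^\infty w|q|\le M .$$
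These are the hypotheses of [GR13, Theorem 10.2]. All references to [GR13] are to the text of October 2013. We say that $q_n\to q$ *admissibly* if $q_n\to q$ in $L^1_{\rm loc}$ and all these functions lie in one class $\mathcal Q(h,M)$.

Throughout, $k=\alpha+i\beta$ and
$$\xi_{x,t}(k)=e^{8ik^3t+2ikx},\qquad (f,g)=\int_0^\infty fg,\qquad e_k(y)=e^{2iky},\qquad \tilde f(k)=(f,e_k).$$
We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|$ for the $L^2$ or operator norm. We put $\hat f(k)=\int_{\mathbb R}fe^{-2ikx}dx$. The Airy group $U(t)=e^{-t\partial_x^3}$ multiplies $\hat f$ by $e^{8ik^3t}$.

Let $\psi(x,k)\sim e^{ikx}$, $x\to+\infty$, be the Jost solution of $L_q\psi=k^2\psi$. Let $\Phi(x,k)$ be the Weyl solution at $-\infty$, normalized by $\Phi\psi'-\Phi'\psi=2ik$. The scattering data are as follows.

* The reflection coefficient is defined for a.e. real $k$ by $\Phi=\bar\psi+R\psi$.
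* Let $\mu_a$ be the Herglotz measure of the diagonal Green function $g_a(k^2)=-\Phi(a,k)\psi(a,k)/(2ik)$. For large $a$, put $d\rho(s)=\psi(a,is)^{-2}d\mu_a(-s^2)$, a positive measure on $(0,h]$.

The operator of [GR13] is the Hankel operator with symbol $R\xi_{x,t}+\int \xi_{x,t}(is)(s+ik)^{-1}d\rho(s)$. Transferred to $L^2(0,\infty)$ by $f\mapsto\tilde f$, it is the operator $H=H(x,t)$ with
$$(Hf,g)=\frac1\pi\int_{\mathbb R}R\,\xi_{x,t}\,\tilde f\tilde g\,dk+2\int(\xi_{x,t}\tilde f\tilde g)(is)\,d\rho(s),\qquad f,g\in C_c^\infty(0,\infty).\tag{1}$$

**Theorem 1.** *Let $q\in\mathcal Q(h,M)$. For $x\in\mathbb R$ and $t>0$, the operator $H(x,t)$ is trace class and $1+H(x,t)>0$. Put*
$$\tau=\det(1+H),\qquad u=u[q]=-2\partial_x^2\log\tau .$$

**(a)** *The function $u$ is a $C^\infty$ solution of KdV on $\mathbb R\times(0,\infty)$. If $q_n\to q$ admissibly, then $u[q_n]\to u$ locally uniformly with all derivatives. Such sequences exist in $C_c^\infty(\mathbb R)$, and for them $u[q_n]$ is the classical Schwartz solution.*

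**(b)** *Locally uniformly in $(x,t)$, the singular numbers satisfy*
$$s_n(H(x,t))=O\Big(e^{-n/4}+1\big/w\big(\tfrac14(tn^2)^{1/3}\big)\Big).$$

**(c)** *Fix $t>0$. If $\delta<2$, then $u(\cdot,t)$ is meromorphic in $\mathbb C$. If $\delta=2$, it is meromorphic in $|\operatorname{Im}x|<\gamma\sqrt{3t}$. In both cases it has no real poles. If $\delta>2$, it is in the Gevrey class $G^{\delta/2}$ on every half-line $[x_0,\infty)$.*

**(d)** *As $t\downarrow0$, $u(\cdot,t)\to q$ in $H^{-1}_{\rm loc}$. Moreover, for every $b$,*
$$u(\cdot,t)-U(t)(q1_{(b,\infty)})\to0\quad\text{in }L^1_{\rm loc}(b,\infty).$$
*So $u$ attains its data in $L^1_{\rm loc}$ exactly when the linear flow does, for example when $q\in L^2(b,\infty)$ for all $b$.*

### Differences from the printed statement

The strip in (c) is wider than the strip $|\operatorname{Im}x|<\frac{9\sqrt2}{8}\gamma\sqrt t$ of [GR13]. In four other places, the printed theorem and its definitions assert more than Theorem 1:

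1. convergence along all compactly supported $q_n\to q$ in $L^1_{\rm loc}$;
2. the initial condition in $L^1_{\rm loc}$ for every $q$;
3. $s_n=O(\exp(-Cn^{\min(1,1/\delta)}))$ with $C=C(\gamma,\delta)$;
4. Gevrey bounds uniform on all of $\mathbb R$. (The source [R13] states them locally, which is presumably what was meant.)

None of these four assertions is true.

**Proposition 2.**

1. *There are $q_n\in C_c^\infty$ with $q_n\to0$ locally uniformly and $u[q_n](0,1)\to-\infty$.*
2. *There is a real $q\in L^1$, supported in $[0,1]$, with $\limsup_{t\downarrow0}\|u(\cdot,t)\|_{L^1(-2,-1)}=\infty$.*
3. *There is an absolute constant $C_0$ with the following property. For all $\gamma,\delta,t>0$, some $q\ge0$ satisfying the hypotheses has $s_n(H(0,t))\ne O\big(1/w(C_0(tn^2)^{1/3})\big)$.*
4. *There is $q\ge0$, vanishing on $(0,\infty)$, for which $u(\cdot,1)$ is unbounded.*

For $\delta<2/3$, part (b) is the printed estimate with $C=1/4$. For $\delta=2/3$ the printed exponent is right, but $C$ must depend on $t$. For $\delta>2/3$ the sharp exponent is $2/(3\delta)$.

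### Earlier work and what is new

Tarama [Ta] proved analytic smoothing for decaying data using properties of the Airy function. Rybkin [R11, R13] obtained the determinant formula and the regularity statements without decay at $-\infty$. He needed extra conditions to make $1+H$ invertible.

Removing those conditions is the main step of [GR13]. It uses the algebra $H^\infty+C$, theorems of Hartman and Widom, Grudsky's factorization of $e^{ik^3}$, and a Blaschke factorization of the scattering data. The special cases in [GR14, GRR] use the same method. The rest of [GR13] uses BMO, Atkinson's asymptotics, pseudoanalytic continuation and Adamyan–Arov–Krein theory. It refers to [R11, R13] for the initial condition and the details of the regularity.

Later proofs [R18, GR20] allow polynomial weights, down to $x^{5/2}$, under stronger lower bounds on $q$. They use Adamyan–Arov–Krein theory or Peller's trace class criterion. In [GR20] the initial condition is obtained from Killip–Visan [KV], under a further decay assumption at $-\infty$. We do not treat polynomial weights. The recent papers [KKZ, R26] concern other classes of data.

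Our proof uses none of these tools and no result of these papers. From [R11, GR13] we keep two ideas: splitting $R=\Phi/\psi-\bar\psi/\psi$, and raising the contour. The new steps are these.

* Invertibility follows from a translation argument with no case distinction (Lemma 5).
* $H$ is written as a superposition of elementary contour integrals (Lemma 4). Each estimate then comes from choosing the height of the contour.
* Taylor's formula gives the singular number bound.

To our knowledge, the sharp form of (b), the wider strip, (d) in this generality and Proposition 2 are also new. Sections 2–6 prove Theorem 1. Section 7 contains only the counterexamples.

## 2. Classical facts

Besides standard properties of trace class determinants, the proof of Theorem 1 uses four textbook facts.

**(F1) Weyl theory** [CG; Te, Ch. 9]. A semibounded $L_q$ is in the limit point case at both ends. The function $g_a$ is Herglotz and analytic off $[-h^2,\infty)$. For $\alpha\neq0$ and $\beta>0$,
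$$\operatorname{Im}(\bar\psi\psi')(b)=2\alpha\beta\int_b^\infty|\psi|^2,\qquad \operatorname{Im}(\bar\Phi\Phi')(b)=-2\alpha\beta\int_{-\infty}^b|\Phi|^2.\tag{2}$$
For real $k$ we have $\operatorname{Im}(\bar\Phi\Phi')=k(|R|^2-1)$, so (2) gives $|R|\le1$. Also $R(-k)=\overline{R(k)}$.

**(F2) Jost solutions** [DT, §2]. Put $m=e^{-ikx}\psi$ and $\sigma(x)=\int_x^\infty(s-x)|q(s)|\,ds$. There is a real kernel $B$ with
$$m(x,k)=1+\int_0^\infty B(x,s)e^{2iks}ds,\qquad |B(x,s)|\le e^{\sigma(x)}\int_{x+s}^\infty|q|,\qquad B(x,0)=\int_x^\infty q .$$
For $x\ge b$ and $\beta\ge0$ we have $|m-1|\le C/(1+|k|)$, where $C$ depends only on $b$ and a bound for the norm $\int_b^\infty(1+|x|)|q|$. On $x\geq b$, both $m$ and $B$ converge uniformly when $q$ converges in this norm.

**(F3) Short-range scattering** [DT; Ma, Ch. 3]. Suppose $\int_{\mathbb R}(1+|x|)|q|<\infty$. Then $\rho$ is a finite sum of point masses, and
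$$2ikR(k)=\hat q(k)+O\big((1+|k|)^{-1}\big),$$
with a constant depending only on a bound for that integral. At $t=0$, formula (1) defines an operator $H_0(x)$ with a continuous kernel $F_0(x+y+y')$. The operator $1+H_0(x)$ is invertible, and the Marchenko equation holds:
$$(1+H_0(x))B(x,\cdot)=-F_0(x+\cdot).$$

**(F4) The classical inverse scattering transform** [Ma, Ch. 4; Dy; P]. For Schwartz $q$, the function $u[q]$ is the Schwartz solution of KdV with data $q$.

## 3. A formula for $H$

Put $A_b(k)=\Phi(b,k)/\psi(b,k)=-2ik\,g_b(k^2)/\psi(b,k)^2$.

**Lemma 3.** *For $\alpha\ne0$ and $\beta>0$,*
$$A_a-A_b=-2ik\int_b^a\psi^{-2}dx,\qquad |A_b|\le\frac{|k|}{|\alpha|\beta\int_b^\infty|\psi|^2dx}.\tag{3}$$
*If $|m(x,k)|\ge\frac12$ for all $x\ge b$, then*
$$|e^{2ikb}A_b(k)|\le 8|k|/|\alpha|.\tag{4}$$
*If this hypothesis holds whenever $\beta>h$, then $e^{2ikb}A_b$ is analytic in $\beta>h$ and bounded by an absolute constant in $\beta\ge2h$.*

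*Proof.* By (2), neither $\psi$ nor $\Phi$ vanishes. The identity in (3) follows from $(\Phi/\psi)'=-2ik/\psi^2$. Next, at $x=b$,
$$2ik/A_b=\psi^2\,(\psi'/\psi-\Phi'/\Phi).$$
By (2), the imaginary parts of $\psi'/\psi$ and $-\Phi'/\Phi$ have the same sign. Dropping the second gives the inequality in (3), which is Weyl's disc estimate. Inserting $\int_b^\infty|\psi|^2\ge e^{-2\beta b}/(8\beta)$ gives (4).

For the last claim, (4) suffices when $|\alpha|\ge\beta$. Otherwise, average the subharmonic function $|e^{2ikb}A_b|^{1/2}$ over the disc of radius $\beta/2$ about $k$. On this disc $|k'|\le2\beta$, and the mean of $|\operatorname{Re}k'|^{-1/2}$ is at most $C\beta^{-1/2}$. Now apply (4). ∎

If $\sigma(a)\le\frac13$, then (F2) gives $|m(x,k)-1|\le\sigma(a) e^{\sigma(a)}<\frac12$ for $x\ge a$ and $\beta\geq0$. For two such points $a$, the difference of the functions $A_a$ is analytic in $\beta>0$ by (3). So $\rho$ does not depend on $a$.

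Replacing $q$ by $q(\cdot+a)$, with $a\ge0$, preserves $\mathcal Q(h,M)$ and replaces $H(x,t)$ by $H(x+a,t)$. After a translation depending only on $M,\gamma,\delta$, we may therefore **assume $\sigma(0)\le\frac13$**. Put $m_0=m(0,\cdot)$, and let $\nu$ be the unit mass at $0$ plus $B(0,s)\,ds$. Then
$$R=A_0-\frac1{m_0}\int_{[0,\infty)} e^{-2iks}d\nu(s),\qquad |B(0,s)|\le\frac{2M}{w(s)}.\tag{5}$$
Here $1/m_0$ is bounded in $\beta\ge0$ and $A_0$ is bounded in $\beta\ge2h$, both by absolute constants.

Let $G$ be bounded and analytic on and above the line $\mathbb R+i\beta$, where $\beta>0$. For $z\in\mathbb C$ and $t>0$, define
$$K[G](z,t)=\frac1\pi\int_{\mathbb R+i\beta}G(k)\,\xi_{z,t}(k)\,(\cdot,e_k)e_k\,dk .$$
We have $\|e_k\|^2=1/(4\beta)$ and
$$|\xi_{x+i\eta,t}(k)|=\exp(8\beta^3t-2\beta x-24\beta t\alpha^2-2\alpha\eta).\tag{6}$$
So the integral converges in trace norm and is entire in $z$. By Cauchy's theorem it does not depend on $\beta$. Integrating the Gaussian gives
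$$\|K[G](x+i\eta,t)\|_1\le\frac{\sup|G|}{\sqrt{\beta^3t}}\exp\Big(8\beta^3t-2\beta x+\frac{\eta^2}{24\beta t}\Big).\tag{7}$$

**Lemma 4.** *For $x\in\mathbb R$ and $t>0$,*
$$H(x,t)=K[A_0](x,t)-\int_{[0,\infty)}K[1/m_0](x-s,t)\,d\nu(s).\tag{8}$$
*This is a $C^\infty$ function of $(x,t)$ in trace norm. Its kernel is $F(x+y+y',t)$, where $F$ is real, smooth, and rapidly decreasing with all derivatives as $x\to+\infty$.*

*Proof.* **The right side converges.** In the first term take $\beta=2h$. In the term indexed by $s$ take $\beta=1/(1+s)$. Derivatives only insert powers of $k$. So for $t$ in a compact subset of $(0,\infty)$, (6) gives
$$\|\partial_x^j\partial_t^lK[1/m_0](x-s,t)\|_1\le C_{jl}(1+s)^{(3+j+3l)/2}e^{-2x/(1+s)}.\tag{9}$$
By (5), $\nu$ has all moments, so the right side of (8) is smooth in trace norm. The same integrals without the factor $(\cdot,e_k)e_k$ define $F$ and obey the same bounds. Rapid decrease follows from $e^{-2x/(1+s)}\le C_N(1+s)^Nx^{-N}$ for $x>0$.

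**The two sides agree.** Insert (5) into (1) and put $\phi=\xi_{x,t}\tilde f\tilde g$. This function is entire and decreases rapidly in each strip $0\le\beta\le\beta_0$. Raising the contour for each $s$ gives the second term of (8). It remains to show that
$$\int_{\mathbb R}A_0\phi\,dk-\int_{\mathbb R+2ih}A_0\phi\,dk=-2\pi\int\phi(is)\,d\rho(s).\tag{10}$$

Let $\Delta$ be the triangle with vertices $0$ and $2h(\pm1+i)$. By (4), $A_0$ is bounded in the part of the strip outside $\Delta$. So the left side of (10) equals $\oint_{\partial\Delta}A_0\phi\,dk$. Write $A_0=-2ik\,g_0(k^2)/m_0^2$ and
$$g_0(\lambda)=\int_{[-h^2,1]}\frac{d\mu_0(E)}{E-\lambda}+\big(\text{a function analytic off }[1,\infty)\big).$$
The last term contributes nothing.

We may interchange the integrals in $k$ and $E$. Indeed, (4) gives $\mu_0([-r,r])\le2r\operatorname{Im}g_0(ir)\le C\sqrt r$, so $|E|^{-1/4}$ is locally $\mu_0$-integrable. On the slanted sides of $\Delta$ we have $k^2=\pm ir$, and there $\int|2k\,dk|/|E-k^2|\le C|E|^{-1/4}$.

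For $E>0$ there is no pole in $\Delta$. For $E=-s^2$, the function $-2ik/(E-k^2)$ has residue $i$ at $k=is$. This proves (10). Finally, $F$ is real because (1) is real for real $f,g$. ∎

## 4. Positivity and part (a)

**Lemma 5.** *$1+H(x,t)>0$ for all $x\in\mathbb R$ and $t>0$.*

*Proof.* Fix $t$ and omit it. For real $f$, the first term of $(Hf,f)$ in (1) is at least $-\|f\|^2$, by $|R|\le1$ and Plancherel's theorem. The second term is nonnegative. As $H$ is real and symmetric, $1+H(x)\ge0$ **for every $x$**.

Let $N=\ker(1+H(x))$. This space is finite-dimensional because $H(x)$ is compact. Take $f\in N$, extend it by zero to $y<0$, and put $f_a=f(\cdot-a)$ for $a>0$. A change of variables gives
$$\big((1+H(x-2a))f_a,\bar f_a\big)=\big((1+H(x))f,\bar f\big)=0.$$
Since $1+H(x-2a)\ge0$, it follows that $(1+H(x-2a))f_a=0$. As $a$ is arbitrary,
$$f(y)=-\int_0^\infty F(x+y+y')f(y')\,dy'\qquad\text{on the whole line}.$$
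Thus $f$ is smooth on $\mathbb R$, vanishes for $y\le0$, and decreases rapidly with its derivatives.

Differentiate twice and integrate by parts twice. There are no boundary terms, so $f''\in N$. If $N\ne0$, then $d^2/dy^2$ has an eigenvector in $N$. But a solution of $f''=\lambda f$ that vanishes on a half-line is zero. ∎

Hence $\tau>0$, and $u$ is smooth.

**Continuity in the data.** Let $q_n\to q$ admissibly. The uniform bound on the tails gives convergence in the norm of (F2) for every $b$. So $B$, $m$ and $\psi$ converge. For $\alpha\ne0$, $\beta>0$ and $b<0$, (3) gives
$$\limsup_n|A_0^{q_n}-A_0^q|=\limsup_n|A_b^{q_n}-A_b^q|\le\frac{2|k|}{|\alpha|\beta\int_b^0|\psi|^2}.$$
The right side tends to $0$ as $b\to-\infty$, because the nonreal number $k^2$ is not an eigenvalue of $L_q$.

The integrands in (8) therefore converge almost everywhere, and the majorants used in Lemma 4 do not depend on $n$. So $H^{q_n}\to H^q$ in trace norm, locally uniformly with all derivatives. Since $\tau>0$, the same holds for $u[q_n]\to u[q]$.

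**Existence of approximants.** Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $\chi_n=\chi(\cdot/n)$. For a test function $f$,
$$\int|(\chi_nf)'|^2=\int\big(\chi_n^2|f'|^2-\chi_n\chi_n''|f|^2\big).$$
Applying $L_q\ge-h^2$ to $\chi_nf$ gives $L_{\chi_n^2q}\ge-h^2-\sup|\chi''|$. This bound survives averaging over translates of the potential. Convolving $\chi_n^2q$ with sufficiently narrow nonnegative mollifiers thus gives an admissible sequence in $C_c^\infty$.

By (F4), each $u[q_n]$ in this sequence solves KdV. Hence so does the limit $u$. This proves (a).

## 5. Parts (b) and (c)

### Singular numbers

Let $n$ be large and choose $\beta=(n/(16t))^{1/3}\ge2h$. Let $P$ be the orthogonal projection onto the span of $y^je^{-2\beta y}$, $0\le j<n$. Then $s_{n+1}(H)\le\|(1-P)H\|$. Taylor's formula for $e^{2i\alpha y}$ and the inequality $(2n)!\le4^nn!^2$ give
$$\|(1-P)e_k\|\le\frac{|2\alpha|^n}{n!}\|y^ne^{-2\beta y}\|\le\Big(\frac{|\alpha|}\beta\Big)^n\|e_k\|.$$
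Substituting $\alpha=\beta v$ in (6), we get
$$\|(1-P)K[G](x,t)\|\le\sup|G|\,e^{-2\beta x}\int_{\mathbb R}\big(|v|e^{(1-3v^2)/2}\big)^ndv\le C\sup|G|\,e^{-2\beta x}\,3^{-n/2},$$
because the function in parentheses is integrable and has maximum $3^{-1/2}$.

Apply this to the first term of (8) and to the terms with $s\le S:=n/(8\beta)=(tn^2/32)^{1/3}$. They contribute $O(3^{-n/2}e^{n/4+2\beta|x|})$. This is $O(e^{-n/4})$, since $\log3>1$ and $\beta=O(n^{1/3})$.

By (5) and (9), the remaining terms contribute at most
$$C\int_S^\infty\frac{(1+s)^{3/2}}{w(s)}\,ds=O\big(1/w(0.9S)\big).$$
Since $0.9\cdot32^{-1/3}>\frac14$, this proves (b).

### Analyticity

Fix $t$, $x_0$ and $r_0$. Let $0<r\le r_0$, $\operatorname{Re}z\ge x_0-r_0$ and $|\operatorname{Im}z|\le r$. Choosing $\beta=r/\sqrt{48t(1+s)}$ in (7) gives
$$\|K[1/m_0](z-s,t)\|_1\le Cr^{-3/2}(1+s)^{3/4}\exp\Big(r\sqrt{\frac{1+s}{3t}}\Big).\tag{11}$$
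This is integrable against $ds/w(s)$ for every $r$ if $\delta<2$, and for $r<\gamma\sqrt{3t}$ if $\delta=2$. By (8), $H$ and hence $\tau$ are analytic in the stated domains. As $\tau>0$ on $\mathbb R$, the function $u$ is meromorphic there with no real poles.

### Gevrey regularity

Let $\delta>2$ and $x\ge x_0$. Apply Cauchy's estimate to (11) on the disc about $x$ of radius $r=\frac\gamma2\sqrt{3t}\,(1+s)^{1/\delta-1/2}$. The exponential in (11) is then $w(1+s)^{1/2}$, and $w(1+s)\le e^\gamma w(s)$. For $K[A_0]$ use (7) on the disc of radius $1$. We obtain
$$\|\partial_x^nH\|_1\le C^{n+1}n!\Big(1+\int_0^\infty(1+s)^{n(1/2-1/\delta)+2}\,w(1+s)^{-1/2}ds\Big)\le C_1^{n+1}\,n!^{\delta/2}.$$
The last step is Stirling's formula for $\Gamma(n(\delta/2-1)+3\delta)$.

To pass to $\log\tau$, note that $(1+H)^{-1}$ is bounded on $[x_0,\infty)$, since $H$ is continuous and tends to $0$ at $+\infty$. The polynomial
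$$T(\zeta)=(1+H(x))^{-1}\sum_{j=1}^n\partial_x^jH(x)\frac{\zeta^j}{j!}$$
therefore has trace norm at most $\frac12$ for $|\zeta|\le cn^{1-\delta/2}$, with $c$ independent of $n$ and $x$. On this disc $|\log\det(1+T(\zeta))|\le1$. The $n$th derivative of this function at $0$ is $\partial_x^n\log\tau(x)$. Cauchy's estimate gives
$$|\partial_x^n\log\tau|\le n!\,(n^{\delta/2-1}/c)^n\le C^nn!^{\delta/2}.$$
This proves (c).

## 6. Part (d)

**Two identities.** Primes on $F$, $H$ and $\phi_x$ denote $x$-derivatives. For $t>0$ put
$$Z=(1+H)^{-1},\qquad \phi_x=F(x+\cdot,t),\qquad v_x=Z\phi_x .$$
The operator $HZ=H-HZH$ has the symmetric kernel
$$J(y,y')=F(x+y+y')-(\phi_{x+y},Z\phi_{x+y'}),$$
and $H'Z$ has kernel $\partial_yJ$. Hence $\operatorname{tr}H'Z=-\frac12J(0,0)$. This is Dyson's identity [Dy]:
$$2\partial_x\log\tau=-F+(\phi_x,v_x).\tag{12}$$
Differentiating gives $u=F'-2(\phi_x',v_x)+(H'v_x,v_x)$. Now use $v_x=\phi_x-Hv_x$ and the integrations by parts $(\phi_x',\phi_x)=-F^2/2$ and $H\phi_x'=-F\phi_x-H'\phi_x$. The result is
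$$u=F'+F^2-2F\cdot(\phi_x,v_x)+(H'v_x,\,v_x-2\phi_x).\tag{13}$$

**Limits of the kernel.** Fix $b$. After a further translation we may assume $b\le0$. Let $p=q1_{(b,\infty)}$, and let $F_0,H_0$ be the objects of (F3) for $p$. Fix $I=[x_0,x_1]\subset(b,\infty)$. We claim that as $t\downarrow0$:

* $F\to F_0$ in $L^2(x_0,\infty)$, and $F'-U(t)p$ converges in $L^2(x_0,\infty)$;
* $H\to H_0$ in operator norm, uniformly on $I$;
* $H'$ is uniformly bounded on $I$ and converges strongly for each $x\in I$.

Consider first the objects $F^p,H^p$ built from $p$. The $\rho$-term in (1) has as kernel a finite sum of decaying exponentials, smooth up to $t=0$. The other term has kernel $(U(t)r)(x+y+y')$, where $\hat r=R$, and symbol $R\xi_{x,t}$.

By (F3), $R=O((1+|k|)^{-1})$ and $r'-p\in L^2$. The first claim follows from the strong continuity of $U(t)$. The second follows from $\sup_k|R(k)(e^{8ik^3t}-1)|\to0$, and $H_0(x)$ is norm continuous in $x$ for the same reason. The third follows from the boundedness of $kR$ and dominated convergence.

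Now compare $q$ with $p$. Their Jost solutions agree on $[b,\infty)$, so (8) and (3) give
$$H(x,t)-H^p(x,t)=K[G](x-b,t),\qquad G=e^{2ikb}(A_b^q-A_b^p).$$
By (F2) and Lemma 3, applied with a larger $h$, the function $G$ is bounded for large $\beta$. Take $\beta=t^{-1/3}$ in (6). Then $H-H^p$, $F-F^p$ and their first $x$-derivatives are all $O(\beta^2e^{-2\beta(x-b)})$. This tends to zero uniformly on $[x_0,\infty)$ and in $L^2(x_0,\infty)$. The three claims follow.

**Conclusion.** By the claims and (F3), $\phi_x\to F_0(x+\cdot)$ and $v_x\to-B(x,\cdot)$ in $L^2$, uniformly on $I$. By (12) and the Marchenko equation at $s=0$,
$$2\partial_x\log\tau\to B(x,0)=\int_x^\infty q\quad\text{in }L^2(I).$$
So $u\to q$ in $H^{-1}_{\rm loc}(b,\infty)$, and $b$ is arbitrary.

By (13) and the claims, $u-U(t)p$ converges in $L^1(I)$. Its limit is zero, because both $u$ and $U(t)p$ tend to $q$ as distributions on $(b,\infty)$. This completes the proof of Theorem 1. ∎

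## 7. Proof of Proposition 2

**1.** The soliton $-2n^2\operatorname{sech}^2\big(n(x+4n^2-4n^2t)\big)$ equals $-2n^2$ at $(0,1)$. Its initial value $p_n$ tends to $0$ locally uniformly. Put $q_n=\chi(\cdot/L_n)^2p_n$. By (F4) and Theorem 1(a) with $\delta=2$, we have $u[q_n](0,1)\le-n^2$ once $L_n$ is large enough.

**2.** The operator $U(t)$ is convolution with $(3t)^{-1/3}\operatorname{Ai}(x/(3t)^{1/3})$. By the standard asymptotics of $\operatorname{Ai}$ at $-\infty$, this kernel has $L^1(-2,-1)$ norm at least $ct^{-1/4}$ for small $t$. So the norms of $U(t):L^1(0,1)\to L^1(-2,-1)$ tend to infinity. The uniform boundedness principle gives a real $q\in L^1(0,1)$ with $U(t)q$ unbounded in $L^1(-2,-1)$ as $t\downarrow0$. Apply Theorem 1(d) with $b=-3$.

**3.** Let $X$ be the complete metric space of $q\ge0$ supported in $[0,\infty)$ with $\int wq<\infty$, under the distance $\int w|q_1-q_2|$. On $X$ we have $\rho=0$, and $q\mapsto H^q=H^q(0,t)$ is continuous by Section 4.

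Put $\omega_n=1/w(C_0(tn^2)^{1/3})$, with $C_0$ chosen below. Suppose that $s_n(H^q)=O(\omega_n)$ for every $q\in X$. By Baire's theorem there are $q_0$, $r>0$ and $N$ such that $s_n(H^q)\le N\omega_n$ for all $n$ and all $q\in X$ within distance $r$ of $q_0$.

Let $p\ge0$ be supported in $[S,S+1]$ and have mass $\varepsilon=r/w(S+1)$. Put $q_1=q_0+p$ and $D=H^{q_1}-H^{q_0}$. Then
$$s_{2n}(D)\le2N\omega_n.\tag{14}$$

Integrating the derivative of the Wronskian of the corresponding solutions $\Phi_0,\Phi_1$ gives $2ik(R_1-R_0)=\int p\,\Phi_0\Phi_1$ for real $k$. By (F2) and (F3), $\Phi_j=e^{-ikx}+O((1+|k|)^{-1})$ on $x\ge0$, uniformly in $S$ and $p$. Hence
$$(2ik)^2(R_1-R_0)=2ik\,\hat p+O(\varepsilon).$$
For $f\in C_c^\infty(0,\infty)$, put $v(y)=f'(-y)$. By (1) and Plancherel's theorem,
$$\|Df''+U(t)(p*v)\|_{L^2(0,\infty)}\le C\varepsilon\|f\|.\tag{15}$$

Fix a nonzero $\theta\in C_c^\infty(0,1)$ and put $\ell=(t/n)^{1/3}$. Let $V$ be the span of $\theta(y/\ell-j)$, $0\le j<2n$. The supports are disjoint, so $\|f^{(i)}\|=c_i\ell^{-i}\|f\|$ on $V$, with absolute constants $c_i>0$. We have $yU(t)=U(t)(y+3t\partial_y^2)$ and $n\ell=t/\ell^2=(tn^2)^{1/3}$. So for $f\in V$,
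$$\|yU(t)v\|\le\tfrac12S\|v\|,\qquad\text{where we now choose }S=(4+6c_3/c_1)(tn^2)^{1/3}.$$
Chebyshev's inequality gives $\|U(t)v\|_{L^2(-S,\infty)}\ge\frac{\sqrt3}2\|f'\|$.

Concentrate $p$ so close to $S$ that $\|p*v-\varepsilon v(\cdot-S)\|\le\frac\varepsilon{10}\|v\|$ for all $f\in V$. For large $n$, (15) then yields
$$\|Df''\|\ge\varepsilon\big(\tfrac34\|f'\|-C\|f\|\big)\ge c\,\varepsilon\ell\,\|f''\|,\qquad f\in V.$$
Hence $s_{2n}(D)\ge c\varepsilon\ell$. Take $C_0=2(4+6c_3/c_1)$, so that $\omega_n=1/w(2S)$. Then (14) says that $w(2S)/w(S+1)=O(n^{1/3})$, which is false.

The larger exponent in [GR13] comes from its Theorem 9.2, a Jackson inequality stated on the line. Its left side is invariant under dilations and its right side is not.

**4.** Let $Y$ be the set of $q\ge0$ vanishing on $(0,\infty)$, with the complete metric of $L^1_{\rm loc}$. By Theorem 1(a), the sets $Y_N=\{q\in Y:\sup_x|u[q](x,1)|\le N\}$ are closed.

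The smooth $q\in Y$ that equal $N+1$ near $-\infty$ are dense in $Y$. For such $q$, Egorova and Teschl [ET] show that the solution given by the Marchenko equation tends to $N+1$ as $x\to-\infty$ at every time. By (12), that solution is $u[q]$. So each $Y_N$ has empty interior, and by Baire's theorem these sets do not cover $Y$. ∎
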